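\documentclass[reqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\varep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{xnotation}{Notation}
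\numberwithin{equation}{section}

\title{\textbf{Convergence of Foias--Saut expansions and analytic linearization for semilinear parabolic systems on tori}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper addresses the convergence problem in the asymptotic expansion theory of Foias and Saut. We study reaction--diffusion systems on an arbitrary flat torus of any dimension. The linear part is diagonalizable and may contain a variable potential, and the nonlinearity is an arbitrary analytic one. For almost every value of one real damping parameter, we prove that the expansion of every decaying solution converges to that solution for large time, and we find the exact range of the normalization map. If the equilibrium is stable, the system is biholomorphically conjugate to its linearization near the origin of a Fr\'echet space of Gevrey functions. No spectral gap is required, and the small divisors may accumulate at zero already in degree two. The results extend to exponentially decaying forces and to two regularizations of the Navier--Stokes equations, though not to the Navier--Stokes equations themselves.
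\end{abstract}

\tableofcontents

\section{Introduction}

Our starting point is the theory of Foias and Saut \cite{FS87} for the Navier--Stokes equations with potential forces,
\beq\label{NSE}
u_t+Au+B(u,u)=0.
\eeq
Each regular solution has an asymptotic expansion
\beq\label{FS}
u(t)\sim\sum_{k=1}^\infty q_k(t)e^{-\mu_kt}\quad\text{as }t\to\infty,
\eeq
where the $q_k$ are polynomials and the $\mu_k$ run through the additive semigroup generated by the spectrum of $A$. The whole expansion is determined by one vector from each eigenspace of $A$. The \emph{normalization map} sends a solution to this list of vectors. In the absence of resonances, the $q_k$ are constant and the normalization map turns \eqref{NSE} into a linear equation.

Such expansions were later obtained for ordinary differential equations (ODEs) \cite{Minea} and for forced equations \cite{HM,CaH1}. In particular, Cao and Hoang \cite{CH} established them for
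\beq\label{ODE}
y'=-Ay+G(y)+f(t),
\eeq
with a diagonalizable matrix $A$ having positive eigenvalues, a general nonlinearity $G$, and a coherently decaying force $f$.

These are statements about asymptotic series. Three further questions have accompanied the theory, see \cite{FHOZ1,FHOZ2,FHS} and \cite[Remark 5.5]{CaH1}.
\begin{enumerate}[label=(Q\arabic*)]
\item Does the series \eqref{FS} converge to the solution?
\item Is the normalization map an analytic change of variables in a natural function space?
\item What is its range?
\end{enumerate}

For stable, non-resonant analytic ODEs, Poincar\'e's theorem answers all three, because there are no small divisors. For parabolic equations, small divisors occur even at a stable equilibrium. The Burgers equation can be treated by the Cole--Hopf transformation \cite{FS87,BMN}, and conditional convergence results for \eqref{NSE} are in \cite{FHOZ1}. The closest general results are the infinite dimensional Siegel theorems of Zehnder \cite{Zeh} and Nikolenko \cite{Nik}, see also \cite{PS} for Hamiltonian systems in one space dimension. The usual Siegel condition bounds the divisors of each fixed degree away from zero. In dimension two and higher, this can fail for every value of the damping, see Example \ref{egloss}. Topological linearizations were obtained by Lu \cite{Lu} in one dimension, and by Liu, Lu and Shi on higher dimensional tori, see \cite{LLS} and the references there. They give no convergence of \eqref{FS}.

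We answer (Q1)--(Q3) for the parabolic counterpart of \eqref{ODE} on tori of any dimension. The setting is as follows.

\begin{xnotation}
We use these conventions.
\begin{itemize}
\item $\N=\{1,2,\ldots\}$ and $\Z_+=\N\cup\{0\}$. We fix $d,n\in\N$, $\gamma\in(0,1)$ and $\rho_0>0$.
\item $\T$ is the quotient of $\R^d$ by any full-rank lattice, and $\Lambda$ is the dual lattice. Thus $u=\sum_{k\in\Lambda}\pi_ku$ with $\pi_ku=\hat u(k)e^{\ii k\cdot x}$. The space $L^2=L^2(\T,\CC^n)$ is taken with the normalized measure.
\item For $0\le\rho\le\rho_0$, the Gevrey space $X_\rho$ has the norm
\[
\|u\|_\rho=\sum_{k\in\Lambda}|\hat u(k)|e^{\rho|k|^\gamma}.
\]
The same notation is used for matrix-valued functions. Note that $H^s\subset X_0$ for $s>d/2$.
\item $\X$ is the Fr\'echet space $\bigcap_{\rho<\rho_0}X_\rho$. A map between open subsets of $\X$ is holomorphic if it is continuous and is holomorphic on complex lines.
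\end{itemize}
\end{xnotation}

Consider the system
\beq\label{sys}
u_t=-Au+G(u),\qquad A=-D\Delta+V(x),\qquad x\in\T.
\eeq

\begin{assumption}\label{asA}
The matrix $D={\rm diag}[D_1,\ldots,D_n]$ has positive diagonal entries, and $\|V\|_{\rho_0}<\infty$. The space $L^2$ has a Riesz basis $(\phi_j)_{j\in\N}$ with $A\phi_j=\lambda_j\phi_j$ and $\|\phi_j\|_{L^2}=1$. Moreover, one of the following holds.
\begin{enumerate}[label={\rm(\alph*)}]
\item $D$ is the identity matrix.
\item $V$ is constant, and each $\phi_j$ is a single Fourier mode.
\end{enumerate}
\end{assumption}

Case (a) contains every Hermitian Gevrey potential, of any size. Case (b) contains every constant $V$ for which the matrices $|k|^2D+V$ are diagonalizable with uniformly bounded condition numbers. Multiple and complex eigenvalues are allowed.

\begin{assumption}\label{asG}
One has $G(u)=\sum_{m\ge2}\GG_m(u,\ldots,u)$, where the $\GG_m$ are symmetric $m$-linear maps on $X_0$. There are $C_G>0$ and functions $g_m:\Lambda\to[0,\infty)$ such that
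\beq\label{Gmaj}
\big|\GG_m(u_1,\ldots,u_m)^{\wedge}\big|\le g_m*|\hat u_1|*\cdots*|\hat u_m|,
\qquad \sum_{k\in\Lambda}g_m(k)e^{\rho_0|k|^\gamma}\le C_G^m.
\eeq
\end{assumption}

This holds for $G(u)=g(x,u(x))$ whenever $g$ is analytic near $\T\times\{0\}$ and $g=O(|u|^2)$. Fourier multipliers with bounded symbols may be inserted. In particular, both assumptions hold for any real analytic scalar equation $u_t=\Delta u+g(x,u)$, written around any of its steady states.

Let $J=\{j:\Re\lambda_j>0\}$. Let $\MM$ be the set of finitely supported multi-indices $a\in\Z_+^J$, with unit elements $e_j$. Define $w_j=1+\|\nabla\phi_j\|_{L^2}^\gamma$ and
\[
|a|=\sum a_j,\qquad \mu(a)=\sum a_j\lambda_j,\qquad w(a)=\sum a_jw_j,\qquad \xi^a=\prod\xi_j^{a_j}.
\]

\begin{definition}\label{diodef}
The operator $A$ is \emph{Diophantine} if it has no eigenvalue on the imaginary axis, and there are $c,\tau>0$ and $\beta\in(0,1)$ such that
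\beq\label{dio}
|\lambda_i-\lambda_j-\mu(a)|\ge c\,(w_iw_j)^{-\tau}e^{-w(a)^\beta}
\quad\text{for all }i,j\in\N,\ a\in\MM\setminus\{0\}.
\eeq
\end{definition}

For every $A$ as in Assumption \ref{asA}, the operator $A+\alpha$ is Diophantine for almost every $\alpha\in\R$, see Lemma \ref{ae}. For Diophantine $A$ and \emph{every} $G$ as in Assumption \ref{asG}, we prove the following.
\begin{enumerate}[label=(A\arabic*)]
\item Each decaying solution equals, for large $t$, an absolutely convergent series
\[
u(t)=\sum_{a\ne0}U_a\,\xi^ae^{-\mu(a)t},
\]
in which the functions $U_a$ depend only on the equation.
\item If $J=\N$, then $u(0)\mapsto\sum\xi_j\phi_j$ is a biholomorphism between neighborhoods of $0$ in $\X$. It conjugates \eqref{sys} to $v_t=-Av$.
\item The sequences $\xi$ that occur in (A1) are exactly those that grow at most exponentially in $\Re\lambda_j$.
\end{enumerate}

Condition \eqref{dio} allows a loss of derivatives at each of the many divisions that produce $U_a$. We show that the loss occurs only at a vanishing proportion of them. Indeed, the harmful divisions occur near lattice points of a paraboloid, and a path through $m$ such points has length at least $cm^{1+\epsilon}$.

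Several ideas are borrowed. The geometric fact just mentioned is a version, for averaged steps, of Bourgain's separation lemma \cite{B99}, which was extended to all flat tori in \cite{BM}. Comparing two small divisors through their difference is Siegel's argument \cite{Siegel}. The strict subadditivity of Gevrey weights is used as in \cite{B05}. Inverting a map by paralinearization follows H\"ormander \cite{Hor}, see also \cite{AS}.

Section \ref{prelim} contains the lattice lemma and the spectral preparations. Section \ref{basic} proves the main estimate, Theorem \ref{product}. Statement (A2) is Theorem \ref{linthm} in Section \ref{linsec}. Statements (A1) and (A3) are Theorem \ref{convthm} in Section \ref{convsec}, where we also treat forcing terms and show that neither the arithmetic condition nor diagonalizability can be dropped. Appendix \ref{append} concerns fluid models. The nonlinearity in \eqref{NSE} loses a derivative and does not satisfy Assumption \ref{asG}, so we do not answer (Q1) for \eqref{NSE} itself.

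\section{Preliminaries}\label{prelim}

Assumptions \ref{asA} and \ref{asG} are in force from now on. The letters $C$ and $c$ denote positive constants that may change from line to line. In Sections \ref{prelim} and \ref{basic} they depend only on $\Lambda,\gamma,\rho_0,A,G$, unless stated otherwise.

For $\eta\in(0,1]$, define a metric on $\Lambda$ by
\[
d_\eta(k,l)=\Big(|k-l|+\big||k|^2-|l|^2\big|\Big)^\eta.
\]

\begin{lemma}\label{chain}
There are $C>0$ and $\epsilon\in(0,1)$, depending only on $\Lambda$ and $\eta$, such that any distinct points $k_1,\ldots,k_m\in\Lambda$ satisfy
\[
m\le C(1+S)^{1-\epsilon},\quad\text{where } S=\sum_{q=1}^{m-1}d_\eta(k_q,k_{q+1}).
\]
\end{lemma}

\begin{proof}
Call $S$ the length of the list. For $K\ge1$, call the list a $K$-chain if $S\le Km$. We claim that, for $0\le r\le d$, there is $C_r\ge1$ such that every $K$-chain lying in an affine subspace of dimension $r$ has $m\le C_rK^{C_r}$.

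This is clear for $r=0$. Assume it for $r-1$, and take a $K$-chain in $k_1+E$ with $\dim E=r$. Put $M=\lfloor C_{r-1}(4K)^{C_{r-1}}\rfloor+1$. We may assume $m\ge M$. The list contains at least $m/(2M)$ disjoint blocks of $M$ consecutive points. At most $m/(4M)$ of these have length greater than $4KM$. Hence at least $m/(4M)$ blocks are $4K$-chains.

Let $k$ be the first point of one of the latter blocks. By the choice of $M$, the block lies in no affine subspace of dimension $r-1$. It therefore contains points $k+v_1,\ldots,k+v_r$, where $v_1,\ldots,v_r\in\Lambda$ form a basis of $E$. Put $R=(4KM)^{1/\eta}$. Since $d_\eta(k,k+v_i)\le4KM$, we have
\[
|v_i|\le R,\qquad |k\cdot v_i|=\tfrac12\big||k+v_i|^2-|k|^2-|v_i|^2\big|\le R^2.
\]
The Gram determinant $|v_1\wedge\cdots\wedge v_r|^2$ is at least $c$, because $v_1\wedge\cdots\wedge v_r$ is a non-zero element of the lattice $\bigwedge^r\Lambda$. By Cramer's rule, the orthogonal projection of $k$ onto $E$ has norm at most $CR^{2r+1}$.

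Any two such first points differ by a vector in $E$, so they are within distance $CR^{2r+1}$ of each other. Thus $m/(4M)\le CR^{d(2r+1)}$. Since $M$ and $R$ are polynomially bounded in $K$, the claim follows.

Now take $r=d$ and $K=\max\{1,S/m\}$. Then either $m\le C_d$ or $m^{1+C_d}\le C_dS^{C_d}$.
\end{proof}

We describe an operator $B$ by its Fourier matrix $(B(k,l))_{k,l\in\Lambda}$, whose entries are $n\times n$ matrices. For $\rho,\sigma\ge0$, set
\[
\|B\|_{\rho,\sigma}=\sup_l\sum_k|B(k,l)|\,e^{\rho(|k|^\gamma-|l|^\gamma)+\sigma|k-l|^\gamma}.
\]
This dominates the operator norm on $X_\rho$. If $|B(k,l)|\le b(k-l)$, then
\beq\label{toep}
\|B\|_{\rho,\sigma}\le\sum_hb(h)e^{(\rho+\sigma)|h|^\gamma}
\quad\text{and}\quad \|B\|_{L^2\to L^2}\le\sum_hb(h).
\eeq
In particular, \eqref{Gmaj} gives, for $\rho+\sigma\le\rho_0$,
\beq\label{Gest}
\|\GG_m(u_1,\ldots,u_m)\|_\rho\le C_G^m\prod_{i=1}^m\|u_i\|_\rho,\qquad
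\|\GG_m(u_1,\ldots,u_{m-1},\cdot)\|_{\rho,\sigma}\le C_G^m\prod_{i=1}^{m-1}\|u_i\|_{\rho+\sigma}.
\eeq

Next, we regularize the resolvent $R(s)=(A-s)^{-1}$. Let $L=\|V\|_{\rho_0}+1$. For $s\in\CC$, define the finite set
\[
\Sigma(s)=\big\{k\in\Lambda:\ \big|D_\iota|k|^2-\Re s\big|\le L\text{ for some }1\le\iota\le n\big\},
\]
and let $\chi=\chi(s)$ be the Fourier projection onto it. Choose $\zeta=\pm\ii L$ so that $|\Im(\zeta-s)|\ge L$. All diagonal entries of the diagonal operator $-D\Delta-s+\zeta\chi$ have modulus at least $L$. By a Neumann series in $V$, the operator
\[
\tilde R(s)=(A-s+\zeta\chi)^{-1}
\]
exists for every $s\in\CC$. With $\kappa=\sum_{m\ge0}L^{-m-1}|\hat V|^{*m}$, it satisfies
\beq\label{Rtil}
|\tilde R(s)(k,l)|\le\kappa(k-l),\qquad \sum_h\kappa(h)e^{\rho_0|h|^\gamma}\le1.
\eeq

Let $\phi_j^*$ be the coordinate functionals of the Riesz basis. They are uniformly bounded on $L^2$, and $\phi_j^*A=\lambda_j\phi_j^*$. Put $p=d/\gamma$.

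\begin{lemma}\label{eigen}
For $j\in\N$, $0\le\rho\le\rho_0$ and $x>0$, one has
\begin{gather}
c\,w_j^{2/\gamma}-C\le\Re\lambda_j\le|\lambda_j|\le Cw_j^{2/\gamma},\qquad
\#\{j:w_j\le x\}\le Cx^p,\label{weyl}\\
\|\phi_j\|_\rho\le Cw_j^pe^{\rho w_j},\qquad |\phi_j^*v|\le Ce^{-\rho w_j}\|v\|_\rho.\label{eig}
\end{gather}
\end{lemma}

\begin{proof}
The bounds for $\lambda_j$ follow from $\lambda_j=\langle A\phi_j,\phi_j\rangle$ and $|\langle V\phi_j,\phi_j\rangle|\le L$. If $w_j\le x$, then at least $3/4$ of $\|\phi_j\|_{L^2}^2$ is carried by the modes $|k|\le2x^{1/\gamma}$. These span a space of dimension at most $Cx^p$. Summing Bessel's inequality for $(\phi_j)$ over an orthonormal basis of this space gives the counting bound.

In case (b), $\phi_j$ and $\phi_j^*$ involve a single mode $k$, with $|k|^\gamma=w_j-1$, and \eqref{eig} is clear. In case (a), each $k\in\Sigma(\lambda_j)$ satisfies $\big||k|^2-\|\nabla\phi_j\|_{L^2}^2\big|\le2L$. Hence $\big||k|^\gamma-w_j\big|\le C$, and there are at most $Cw_j^p$ such $k$. Then \eqref{eig} follows from \eqref{Rtil} and the identities
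\[
\phi_j=\zeta\tilde R(\lambda_j)\chi\phi_j,\qquad \phi_j^*=\zeta\phi_j^*\chi\tilde R(\lambda_j).\qedhere
\]
\end{proof}

We record some consequences. The set $\N\setminus J$ is finite, and
\beq\label{muw}
|\mu(a)|\le Cw(a)^{2/\gamma}.
\eeq
If $A$ is Diophantine, then
\beq\label{lstar}
\lambda_*:=\min_j|\Re\lambda_j|>0,\qquad \Re\lambda_j\ge cw_j\ \text{ for }j\in J.
\eeq
For $0<\rho\le\rho_0$, let $Y_\rho\subset L^2$ be the Banach space with norm $|v|_\rho=\sup_je^{\rho w_j}|\phi_j^*v|$. Then
\beq\label{XY}
|v|_\rho\le C\|v\|_\rho,\qquad \|v\|_{\rho'}\le C_{\rho-\rho'}|v|_\rho\quad\text{for }\rho'<\rho.
\eeq
Thus the norms $|\cdot|_\rho$, $\rho<\rho_0$, also define the topology of $\X$, and eigenfunction expansions converge in $\X$.

\begin{lemma}\label{ae}
The operator $A+\alpha$ is Diophantine for almost every $\alpha\in\R$.
\end{lemma}

\begin{proof}
The weights $w_j$ do not depend on $\alpha$. In this proof, $a$ ranges over all finitely supported elements of $\Z_+^{\N}$. By \eqref{weyl}, $\sum_je^{-tw_j}\le Ct^{-p}$ for $t>0$. Hence
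\[
\#\{a:w(a)\le x\}\le e^{tx}\prod_j(1-e^{-tw_j})^{-1}
=\exp\Big(tx+\sum_{m\ge1}\frac1m\sum_je^{-mtw_j}\Big)\le e^{tx+Ct^{-p}}.
\]
With $t=x^{-1/(p+1)}$, this is at most $\exp(Cx^{p/(p+1)})$. Take $\tau=p+1$ and $p/(p+1)<\beta<1$. Then
\[
Z:=\sum_{i,j,a}(w_iw_j)^{-\tau}e^{-w(a)^\beta}<\infty.
\]
For $A+\alpha$, the divisor in \eqref{dio} is $\lambda_i-\lambda_j-\mu(a)-|a|\alpha$, with $|a|\ge1$. So the set of $\alpha$ for which \eqref{dio} fails with a given $c$ has measure at most $2cZ$. Let $c\to0$, and discard the countably many values $\alpha=-\Re\lambda_j$.
\end{proof}

Denote $\delta(s)=\min\{1,\inf_j|s-\lambda_j|\}$. The Riesz basis property gives $\|R(s)\|_{L^2\to L^2}\le C/\delta(s)$. The next lemma localizes the large part of $R(s)$.

\begin{lemma}\label{resolvent}
There is $\eta\in(0,\gamma/2]$ such that, whenever $\delta(s)>0$,
\beq\label{split}
R(s)=\tilde R(s)+\tilde R(s)M(s)\tilde R(s),\qquad |M(s)(k,l)|\le C\delta(s)^{-2}e^{-2|k-l|^\eta}.
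\eeq
Moreover, $M(s)(k,l)=0$ unless $k,l\in\Sigma(s)$ and $\big||k|^2-|l|^2\big|\le2L$.
\end{lemma}

\begin{proof}
We omit $s$. Since $R=\tilde R+\zeta\tilde R\chi R=\tilde R+\zeta R\chi\tilde R$, the identity in \eqref{split} holds with
\[
M=\zeta\chi+\zeta^2\chi R\chi,\qquad \|M\|_{L^2\to L^2}\le C/\delta.
\]
In case (b), $M(k,l)=0$ for $k\ne l$, and we are done. In case (a), the support property is clear, and it remains to prove the decay. The same identities show that, on the range of $\chi$, the operator $M$ is the inverse of $Q=\zeta^{-1}\chi-\chi\tilde R\chi$.

Fix $l\in\Sigma$ and $r\ge1$. Let $\Omega$ be the set of points that can be reached from $l$, within $\Sigma$, by steps of Euclidean length at most $r$. If such a route consists of $m$ distinct points, Lemma \ref{chain} for $d_1$ gives $m\le C(1+m(r+2L))^{1-\epsilon}$. Hence $mr\le C_1r^{1/\epsilon}$, and $\Omega$ lies within distance $C_1r^{1/\epsilon}$ of $l$.

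Suppose $|k-l|\ge2C_1$, and take $r=(|k-l|/(2C_1))^\epsilon$. Then $k\notin\Omega$. Let $\Pi$ be the Fourier projection onto $\Omega$. Then $M(k,l)$ is the $(k,l)$ entry of
\[
M\Pi-\Pi M=M(\Pi Q-Q\Pi)M.
\]
The commutator $\Pi Q-Q\Pi$ connects only $\Omega$ with $\Sigma\setminus\Omega$, and these sets are more than $r$ apart. By \eqref{Rtil} and \eqref{toep}, its norm on $L^2$ is at most $e^{-\rho_0r^\gamma}$. Therefore
\[
|M(k,l)|\le C\delta^{-2}\exp(-c|k-l|^{\epsilon\gamma}).
\]
This also holds for $|k-l|<2C_1$ after increasing $C$. Take $\eta=\epsilon\gamma/2$.
\end{proof}

\section{Basic existence result and products of resolvents}\label{basic}

A solution of \eqref{sys} means a continuous $X_0$-valued function, with $\|u\|_0<1/C_G$, that satisfies Duhamel's formula for the semigroup $e^{tD\Delta}$. It is unique for given data, since $G$ is locally Lipschitz. It is \emph{decaying} if $\|u(t)\|_0\to0$ as $t\to\infty$. We need the usual Gevrey smoothing, in the manner of \cite{FT}.

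\begin{lemma}\label{smooth}
If $\|u(0)\|_0$ is small, the solution exists on $[0,1]$ and $\|u(1)\|_{\rho_0}\le C\|u(0)\|_0$. Consequently, every decaying solution tends to zero in $X_{\rho_0}$.
\end{lemma}

\begin{proof}
Let $C_0=\sup_{k,\iota}(\rho_0|k|^\gamma-D_\iota|k|^2)$. For $0\le s\le t\le1$,
\[
\|e^{(t-s)D\Delta}v\|_{\rho_0t}\le e^{C_0(t-s)}\|v\|_{\rho_0s}.
\]
By \eqref{Gest}, the map $u\mapsto-Vu+G(u)$ has Lipschitz constant at most $L$ on a ball of $X_\rho$ whose radius is independent of $\rho\in[0,\rho_0]$. By induction, the Picard iterates for small data satisfy $\|u(t)\|_{\rho_0t}\le e^{(C_0+L)t}\|u(0)\|_0$. They converge in $C([0,1],X_0)$, and Fatou's lemma passes the bound to the limit.
\end{proof}

By interpolation and the equation, a decaying solution is a $C^1$ function with values in $\X$ for large $t$.

The following is the main estimate of the paper. It says that each resolvent in a long product costs only a factor $2$, apart from an arbitrarily small loss in the weights.

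\begin{theorem}\label{product}
Let $A$ be Diophantine. There is $C>0$ with the following property, where $E(\sigma)=\exp(C\sigma^{-C})$. Let $\rho\ge0$, $0<\sigma\le1$ and $\rho+\sigma\le\rho_0$. Let $i\in\N$, let $a^1,\ldots,a^N\in\MM\setminus\{0\}$, and put
\[
s_q=\lambda_i\pm\mu(a^1+\cdots+a^q),\qquad 0\le q\le N,
\]
with the same sign for all $q$. Then, for any operators $B_q$, each of the products
\[
R(s_N)B_N\cdots R(s_1)B_1\quad\text{and}\quad B_1R(s_1)\cdots B_NR(s_N)
\]
has norm on $X_\rho$ at most
\beq\label{prodest}
E(\sigma)e^{\sigma w_i}\prod_{q=1}^N\Big(2e^{\sigma w(a^q)}\|B_q\|_{\rho,\sigma}\Big).
\eeq
\end{theorem}

\begin{proof}
By \eqref{dio}, $\delta(s_q)>0$ for $q\ge1$, while $\delta(s_0)=0$. For $q<q'$, put
\[
W_{q,q'}=w(a^{q+1}+\cdots+a^{q'})\ge1,\qquad W=W_{0,N}.
\]
Substitute \eqref{split} for every resolvent. This gives $2^N$ terms, indexed by the set $I$ of those $q$ for which $\tilde RM\tilde R$ is chosen. Fix $I$, and let $m=\#I$.

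\medskip
\textbf{Step 1: the size of the divisors.}
By \eqref{weyl} and \eqref{muw}, an eigenvalue $\lambda_j$ within distance $1$ of some $s_q$ has $w_j\le Cw_iW$. Apply \eqref{dio} to the eigenvalues nearest to $s_q$ and $s_{q'}$. We obtain
\beq\label{two}
\delta(s_q)+\delta(s_{q'})\ge c\,(w_iW)^{-2\tau}\exp(-W_{q,q'}^\beta)\quad\text{for }0\le q<q'\le N.
\eeq
(If one of the two terms on the left equals $1$, this is trivial.)

Arrange the numbers $\delta(s_q)$, $q\in I$, as $\delta_1\le\cdots\le\delta_m$. At least $\nu+1$ indices $q\in I\cup\{0\}$ have $\delta(s_q)\le\delta_\nu$. Two of them satisfy $W_{q,q'}\le W/\nu$. So \eqref{two} gives $\log(1/\delta_\nu)\le C\log(2w_iW)+(W/\nu)^\beta$. Summing in $\nu$,
\beq\label{logsum}
\sum_{q\in I}\log\frac1{\delta(s_q)}\le Cm\log(2w_iW)+CW^\beta m^{1-\beta}.
\eeq

\medskip
\textbf{Step 2: the number of the divisors.}
A matrix entry of the term under consideration is a sum over paths in $\Lambda$, with one jump $h$ for each factor $B_q$, $\tilde R$ or $M$. Take a path with non-zero contribution. Let $\ell$ be the sum of $|h|^\eta$ over its jumps, where $\eta$ is from Lemma \ref{resolvent}, and let $Y=\ell+W$.

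For each $q\in I$, the path visits a point $k_q\in\Sigma(s_q)$. For at least $m/n$ of these $q$, the inequality $\big|D_\iota|k_q|^2-\Re s_q\big|\le L$ holds with the same $\iota$. The sequence $\Re s_q$ is monotone, with steps at least $\lambda_*$. Hence, among these $q$, a given point occurs at most $1+2L/\lambda_*$ times. We can thus keep at least $cm$ indices for which the points $k_q$ are distinct.

For two consecutive kept indices $q<q'$, \eqref{muw} and $\eta\le\gamma/2$ give
\[
\big||k_q|^2-|k_{q'}|^2\big|^\eta\le C(1+|s_q-s_{q'}|)^{\gamma/2}\le CW_{q,q'}.
\]
The sum of $|k_q-k_{q'}|^\eta$ over such pairs is at most $\ell$. So the kept points form a list of $d_\eta$-length at most $CY$, and Lemma \ref{chain} yields
\beq\label{count}
m\le CY^{1-\epsilon}.
\eeq

\medskip
\textbf{Step 3: summation.}
By Lemma \ref{resolvent}, there is a constant $C_1\ge1$ such that the operators $M_q'=C_1^{-1}\delta(s_q)^2M(s_q)$ satisfy
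\beq\label{Mprime}
\sup_l\sum_k|M_q'(k,l)|\,e^{\rho(|k|^\gamma-|l|^\gamma)+|k-l|^\eta}\le1.
\eeq
Here we used that $|k|^\gamma-|l|^\gamma$ is bounded on the support of $M(s_q)$.

Fix $c_0\in(0,1]$ with $c_0|h|^\eta\le|h|^\gamma$ for all $h\in\Lambda$. Let $\epsilon'=\epsilon(1-\beta)/2$. By \eqref{logsum}, \eqref{count} and Young's inequality, every contributing path satisfies
\begin{align*}
\log\prod_{q\in I}\frac{C_1}{\delta(s_q)^2}
&\le CY^{1-\epsilon'}\log(2w_i)
\le c_0\sigma Y+C\big(\sigma^{-1}\log(2w_i)\big)^{1/\epsilon'}\\
&\le c_0\sigma\ell+\sigma W+\sigma w_i+C\sigma^{-C}.
\end{align*}
The last step uses $(\log 2w_i)^{1/\epsilon'}\le Cw_i^{1/2}$.

We may therefore replace all the $M(s_q)$ by $M_q'$ at the cost of the factor $E(\sigma)e^{\sigma(w_i+W)}e^{c_0\sigma\ell}$. Distribute $e^{c_0\sigma\ell}$ over the jumps. A jump of an $M_q'$ receives at most $e^{|h|^\eta}$, and any other jump at most $e^{\sigma|h|^\gamma}$. The ratio of the weights $e^{\rho|k|^\gamma}$ at the two ends of the path is the product of the ratios over its jumps.

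Now fix the initial point of the path and sum over the other points, starting from the last one. Each $M_q'$ contributes at most $1$ by \eqref{Mprime}. Each $\tilde R$ contributes at most $1$ by \eqref{Rtil}. Each $B_q$ contributes at most $\|B_q\|_{\rho,\sigma}$. Adding the $2^N$ terms gives \eqref{prodest}.
\end{proof}

\section{Analytic linearization}\label{linsec}

In this section, $A$ is Diophantine. We work with formal power series $F=\sum_{a\in\MM}F_a\xi^a$ in the variables $(\xi_j)_{j\in J}$. Define $U$ by $U_0=0$, $U_{e_j}=\phi_j$ and
\beq\label{rec}
(A-\mu(a))U_a=\sum_{m\ge2}\ \sum_{a^1+\cdots+a^m=a}\GG_m(U_{a^1},\ldots,U_{a^m})\quad\text{for }|a|\ge2.
\eeq
The sum has finitely many non-zero terms, and these involve only lower degrees. Also, $\mu(a)$ is not an eigenvalue, by \eqref{dio} applied to $a-e_j$, where $a_j\ge1$. So \eqref{rec} determines $U_a$, and $U_a\in X_{\rho_0}$ by \eqref{split}.

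For $v\in L^2$, write $\xi(v)=(\phi_j^*v)_{j\in J}$ and $Pv=\sum_{j\in J}(\phi_j^*v)\phi_j$. Our first main result is the following.

\begin{theorem}\label{linthm}
Let Assumptions \ref{asA} and \ref{asG} hold, and let $A$ be Diophantine. There are open neighborhoods $\OO',\OO$ of $0$ in $\X$ and a biholomorphism $H:\OO'\to\OO$, with $H(0)=0$ and $H'(0)={\rm Id}$, that have the following property. If $v=Pv\in\OO'$, then $e^{-tA}v\in\OO'$ for $t\ge0$, and
\beq\label{conj}
H(e^{-tA}v)=\sum_{a\ne0}U_a\,\xi(v)^ae^{-\mu(a)t}
\eeq
is the solution of \eqref{sys} with initial value $H(v)$. The series converges absolutely, uniformly for $t\ge0$, in every $X_\rho$ with $\rho<\rho_0$.
\end{theorem}

Two comments clarify the statement.
\begin{enumerate}[label=(\alph*)]
\item If all $\Re\lambda_j>0$, then $P={\rm Id}$. In this case $H$ conjugates the linear flow to the flow of \eqref{sys} on full, positively invariant neighborhoods of $0$.
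\item In the same case, the Taylor coefficients of any holomorphic conjugacy tangent to the identity satisfy \eqref{rec}. Hence the germ of $H$ is unique. In particular, it preserves real functions if the equation is real.
\end{enumerate}

The proof needs three lemmas. The first gives convergence with a fixed loss of regularity. For $r>0$, denote
\[
[F]_{\rho,\theta}=\sum_a\|F_a\|_\rho\,r^{|a|}e^{-\theta w(a)}.
\]

\begin{lemma}\label{base}
If $0<\rho<\theta<\rho_0$, then $[U]_{\rho,\theta}=O(r)$ as $r\to0$.
\end{lemma}

\begin{proof}
For $q\ge0$, let
\[
\sigma_q=\frac{\sigma_0}{(q+1)^2},\qquad \rho^{(q)}=\rho+\sum_{q'\ge q}\sigma_{q'},\qquad \theta^{(q)}=\theta-2\sum_{q'\ge q}\sigma_{q'},
\]
where $\sigma_0\in(0,1]$ is so small that $\rho^{(0)}<\theta^{(0)}$. The norms $[\,\cdot\,]_q=[\,\cdot\,]_{\rho^{(q)},\theta^{(q)}}$ decrease with $q$ and dominate $[\,\cdot\,]_{\rho,\theta}$. Let $U^q$ consist of the terms of $U$ with $|a|\le2^q$, and put $\varep=[U^0]_0$. We prove that $[U^q]_q\le2\varep$ for all $q$, provided $r$ is small.

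\medskip
\textbf{First step.} The claim is trivial for $q=0$. By Lemma \ref{eigen},
\[
\varep\le Cr\sum_jw_j^pe^{-(\theta^{(0)}-\rho^{(0)})w_j}=O(r).
\]

\textbf{Induction step.} Suppose the claim holds up to $q$. Consider the formal series $F=G(U^q)$ and $B=G'(U^q)$, and note that $B_0=0$. By \eqref{Gest}, for $\varep$ small independently of $q$,
\beq\label{FB}
[F]_q\le8C_G^2\varep^2,\qquad
\sum_b\|B_b\|_{\rho^{(q+1)},\sigma_q}r^{|b|}e^{-\theta^{(q)}w(b)}\le\sum_{m\ge2}mC_G^m(2\varep)^{m-1}\le\frac14.
\eeq
Let $2^q<|a|\le2^{q+1}$. In each term of \eqref{rec}, at most one argument has degree above $2^q$. Thus
\[
U_a=R(\mu(a))\Big(F_a+\sum_{b+a'=a,\ |a'|>2^q}B_bU_{a'}\Big).
\]
By iteration, $U_a$ is the sum of the terms
\[
R(\mu(a))B_{b^N}\cdots R(\mu(a'+b^1))B_{b^1}R(\mu(a'))F_{a'}
\]
over $N\ge0$ and $a'+b^1+\cdots+b^N=a$, with $|a'|>2^q$ and all $b^\nu\ne0$.

Write $a'=e_i+a^1$, where $a^1\ne0$. Apply Theorem \ref{product}, with the identity as the first operator. The norm of the above term in $X_{\rho^{(q+1)}}$ is at most
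\[
2E(\sigma_q)e^{\sigma_qw(a)}\|F_{a'}\|_{\rho^{(q)}}\prod_{\nu=1}^N2\|B_{b^\nu}\|_{\rho^{(q+1)},\sigma_q}.
\]
We have $\theta^{(q+1)}=\theta^{(q)}+2\sigma_q$ and $w(a)\ge|a|>2^q$. Summing with the help of \eqref{FB} gives
\[
[U^{q+1}-U^q]_{q+1}\le32C_G^2\varep^2E(\sigma_q)e^{-\sigma_q2^q}.
\]
Since $\log E(\sigma_q)$ grows polynomially in $q$, the sum $Z=\sum_qE(\sigma_q)e^{-\sigma_q2^q}$ is finite. Adding the increments yields $[U^{q+1}]_{q+1}\le\varep+32C_G^2Z\varep^2\le2\varep$ for small $\varep$.

\medskip
\textbf{Conclusion.} Letting $q\to\infty$, we obtain $[U]_{\rho,\theta}\le2\varep$.
\end{proof}

The loss in Lemma \ref{base} rules out the inverse function theorem. We therefore rewrite \eqref{sys} as a linear equation whose coefficient needs less regularity than the solution. Let $\gamma_*=2^\gamma-1\in(0,1)$.

\begin{lemma}\label{para}
For each $m\ge2$, there is an operator-valued $(m-1)$-linear map $T_m$ such that $T_m(u,\ldots,u)u=\GG_m(u,\ldots,u)$ and
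\[
\|T_m(u_1,\ldots,u_{m-1})\|_{\rho,\sigma}\le mC_G^m\prod_{i=1}^{m-1}\|u_i\|_{\gamma_*\rho+\sigma}\quad\text{for }\rho+\sigma\le\rho_0.
\]
\end{lemma}

\begin{proof}
Define
\[
T_m(u_1,\ldots,u_{m-1})v=\sum_l\ \sum_{|k_1|,\ldots,|k_{m-1}|\le|l|}
\frac{m\,\GG_m(\pi_{k_1}u_1,\ldots,\pi_{k_{m-1}}u_{m-1},\pi_lv)}{1+\#\{i:|k_i|=|l|\}}.
\]
Its symmetrization in all $m$ arguments is $\GG_m$, which gives the identity.

For $0\le y\le x$, one has $(x+y)^\gamma\le x^\gamma+\gamma_*y^\gamma$, because $(x+y)^\gamma-x^\gamma$ decreases in $x$. So, if $k=h+l+\sum k_i$ and all $|k_i|\le|l|$, then
\[
|k|^\gamma-|l|^\gamma\le|h|^\gamma+\gamma_*\sum|k_i|^\gamma,\qquad |k-l|^\gamma\le|h|^\gamma+\sum|k_i|^\gamma.
\]
The estimate now follows from \eqref{Gmaj}, with $h$ the argument of $g_m$.
\end{proof}

Fix numbers
\[
\gamma_*\rho_0<\rho_1<\theta_1<\theta_2<\theta_3<\theta_4<\rho_0.
\]
By Lemma \ref{base}, we can fix $r>0$ such that
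\beq\label{rfix}
C_G[U]_{\rho_1,\theta_1}<1,\qquad \sum_{m\ge2}mC_G^m[U]_{\rho_1,\theta_1}^{m-1}\le\frac14.
\eeq
Write $r_a=r^{|a|}e^{-\theta_2w(a)}$. Consider the formal series
\[
K=\sum_{b\ne0}K_b\xi^b=\sum_{m\ge2}T_m(U,\ldots,U).
\]
Then $G(U)=KU$. For each $\rho<\rho_0$ and all sufficiently small $\sigma>0$, Lemma \ref{para} gives
\beq\label{Ksmall}
\sum_b2e^{\sigma w(b)}\|K_b\|_{\rho,\sigma}\,r_b\le\frac12.
\eeq
The point is that one value of $r$ serves for all $\rho<\rho_0$.

\begin{lemma}\label{wave}
There are formal series $\Phi$ and $\Psi$, whose coefficients are continuous operators on $\X$, such that $\Phi_0=\Psi_0={\rm Id}$,
\beq\label{PhiPsi}
\Psi\Phi=\Phi\Psi={\rm Id},\qquad U=\Phi\sum_{j\in J}\xi_j\phi_j,
\eeq
and, whenever $0\le\rho'<\rho<\rho_0$,
\beq\label{wavest}
\sum_ar_a\big(\|\Phi_a\|_{X_\rho\to X_{\rho'}}+\|\Psi_a\|_{X_\rho\to X_{\rho'}}\big)<\infty.
\eeq
\end{lemma}

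\begin{proof}
(a) For $j\in\N$, define vectors $\Phi_{a,j}$ and functionals $\Psi_{a,j}$ by $\Phi_{0,j}=\phi_j$, $\Psi_{0,j}=\phi_j^*$ and
\begin{align}
(A-\lambda_j-\mu(a))\Phi_{a,j}&=\sum_{b+a'=a}K_b\Phi_{a',j},\label{Phirec}\\
\Psi_{a,j}(A-\lambda_j+\mu(a))&=\sum_{a'+b=a}\Psi_{a',j}K_b.\label{Psirec}
\end{align}
These relations also hold for $a=0$. For $a\ne0$, they have the solutions
\begin{align*}
\Phi_{a,j}&=\sum R(\lambda_j+\mu(a))K_{b^N}\cdots R(\lambda_j+\mu(b^1))K_{b^1}\phi_j,\\
\Psi_{a,j}&=\sum\phi_j^*K_{b^1}R(\lambda_j-\mu(b^1))\cdots K_{b^N}R(\lambda_j-\mu(a)),
\end{align*}
with sums over all decompositions $a=b^1+\cdots+b^N$ into non-zero terms. For $\rho<\rho_0$ and small $\sigma$, Theorem \ref{product}, \eqref{Ksmall} and \eqref{eig} give
\beq\label{cols}
\sum_ar_a\|\Phi_{a,j}\|_\rho\le CE(\sigma)w_j^pe^{(\rho+\sigma)w_j},\qquad
\sum_ar_a\|\Psi_{a,j}\|_{X_\rho\to\CC}\le CE(\sigma)e^{-(\rho-\sigma)w_j}.
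\eeq
Set
\[
\Phi_av=\sum_j(\phi_j^*v)\Phi_{a,j},\qquad \Psi_av=\sum_j(\Psi_{a,j}v)\phi_j.
\]
Use the first bound in \eqref{cols} at $\rho'$ and the second at $\rho$, with $\sigma<\rho-\rho'$. By \eqref{eig}, the sum in \eqref{wavest} is at most $CE(\sigma)\sum_jw_j^pe^{-(\rho-\rho'-\sigma)w_j}$, which is finite.

(b) Let $a=a'+a''$. Apply \eqref{Psirec} for $(a',i)$ to the vector $\Phi_{a'',j}$, and apply the functional $\Psi_{a',i}$ to \eqref{Phirec} for $(a'',j)$. After summation over all decompositions $a=a'+a''$, the two right-hand sides coincide. Subtracting gives
\[
(\lambda_j+\mu(a)-\lambda_i)\,\phi_i^*(\Psi\Phi)_a\phi_j=0.
\]
By \eqref{dio}, $(\Psi\Phi)_a=0$ for $a\ne0$. Thus $\Psi\Phi={\rm Id}$. A formal series with constant term ${\rm Id}$ has a two-sided inverse, so $\Phi\Psi={\rm Id}$ as well.

(c) Let $\tilde U=\Phi\sum_{j\in J}\xi_j\phi_j$, that is, $\tilde U_a=\sum_{j:\,a_j\ge1}\Phi_{a-e_j,j}$. By \eqref{Phirec}, we have $(A-\mu(a))\tilde U_a=(K\tilde U)_a$. The series $U$ satisfies the same recursion, since $G(U)=KU$, and has the same linear terms. Hence $\tilde U=U$.
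\end{proof}

\begin{proof}[Proof of Theorem \ref{linthm}]
Let $\mathcal B=\{v\in Y_{\theta_2}:|v|_{\theta_2}<r\}$. On this ball, $|\xi(v)^a|\le r_a$. By \eqref{wavest},
\[
\Phi(v)=\sum_a\Phi_a\xi(v)^a\quad\text{and}\quad\Psi(v)=\sum_a\Psi_a\xi(v)^a
\]
are bounded holomorphic functions on $\mathcal B$ with values in $\mathcal L(X_\rho,X_{\rho'})$, for any $\rho'<\rho<\rho_0$. By \eqref{PhiPsi} and absolute convergence, $\Phi(v)$ and $\Psi(v)$ are mutually inverse operators on $\X$. Define
\beq\label{Hdef}
H(v)=\Phi(v)v\quad\text{for }v\in\mathcal B\cap\X.
\eeq
This is a holomorphic map into $\X$, with $H(0)=0$ and $H'(0)={\rm Id}$.

(a) \emph{Inversion.} For $u\in\X$ and $v\in\mathcal B\cap\X$, the equation $H(v)=u$ is equivalent to
\beq\label{fixed}
v=\Psi(v)u.
\eeq
By \eqref{wavest} and \eqref{XY}, there is $C_1$ with $|\Psi(v)u|_{\theta_2}\le C_1\|u\|_{\theta_3}$ for all $v\in\mathcal B$. Suppose $\|u\|_{\theta_3}<\varep_1:=r/(4C_1)$. Then $v\mapsto\Psi(v)u$ maps $\mathcal B$ into the ball of radius $r/4$. By Cauchy's estimate, its derivative has norm at most $1/2$ on the closed ball of radius $r/2$.

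Hence \eqref{fixed} has exactly one solution $v=\mathcal W(u)$ in $\mathcal B$. The map $\mathcal W$ is holomorphic into $Y_{\theta_2}$, being a uniform limit of holomorphic iterates. The identity $\mathcal W(u)=\Psi(\mathcal W(u))u$ then shows that $\mathcal W$ maps $\{u\in\X:\|u\|_{\theta_3}<\varep_1\}$ holomorphically into $\X$.

By \eqref{wavest} and \eqref{XY}, we also have
\beq\label{Hbound}
\|H(v)\|_{\theta_3}\le C_2|v|_{\theta_4}.
\eeq
Let $\varep_2=\min\{r,\varep_1/C_2\}$, and set
\[
\OO'=\{v\in\X:|v|_{\theta_4}<\varep_2\},\qquad
\OO=\{u\in\X:\|u\|_{\theta_3}<\varep_1,\ \mathcal W(u)\in\OO'\}.
\]
These sets are open, and $H:\OO'\to\OO$ is a biholomorphism with inverse $\mathcal W$.

(b) \emph{Conjugacy.} Let $v=Pv\in\OO'$. For $t\ge0$, the numbers $|\phi_j^*e^{-tA}v|$ do not increase, so $e^{-tA}v\in\OO'$. For $\rho<\rho_0$ and small $\sigma$, \eqref{cols} gives
\[
\sum_a\|U_a\|_\rho|\xi(v)^a|\le CE(\sigma)\sum_jw_j^pe^{(\rho+\sigma)w_j}|\phi_j^*v|<\infty.
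\]
Together with \eqref{PhiPsi}, this proves \eqref{conj} and the stated convergence.

Since $\theta_2>\theta_1$, \eqref{muw} and \eqref{rfix} allow termwise differentiation in $t$ in the space $X_{\rho_1}$. The operator $A:X_{\rho_1}\to X_0$ is bounded. By \eqref{Gest} and \eqref{rfix}, the series may be substituted into $G$ and rearranged. Therefore \eqref{rec} shows that \eqref{conj} solves \eqref{sys}.
\end{proof}

\section{Convergence of the expansions}\label{convsec}

\subsection{Autonomous systems}

Define
\[
\Xi=\big\{\xi\in\CC^J:\ \text{there is }C>0\text{ with }|\xi_j|\le Ce^{C\Re\lambda_j}\text{ for all }j\in J\big\}.
\]
Our second main result requires neither small data nor a stable equilibrium.

\begin{theorem}\label{convthm}
Let Assumptions \ref{asA} and \ref{asG} hold, and let $A$ be Diophantine.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every decaying solution $u$ of \eqref{sys}, there are a unique $\xi\in\Xi$ and a time $t_0$ such that
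\beq\label{series}
u(t)=\sum_{a\ne0}U_a\,\xi^ae^{-\mu(a)t}\quad\text{for all }t\ge t_0.
\eeq
The series converges absolutely, uniformly for $t\ge t_0$, in every $X_\rho$ with $\rho<\rho_0$.
\item Conversely, for every $\xi\in\Xi$, the series in \eqref{series} converges in this sense for some $t_0$, and its sum is a decaying solution.
\end{enumerate}
\end{theorem}

We explain how this relates to \eqref{FS}.
\begin{enumerate}[label=(\alph*)]
\item For each $x$, only finitely many $a$ have $\Re\mu(a)\le x$. By absolute convergence at $t_0$, the remaining terms sum to $O(e^{-x't})$ for some $x'>x$. So \eqref{series}, with equal exponents collected, is the Foias--Saut expansion of $u$.
\item For an eigenvalue $\lambda$ with $\Re\lambda>0$, the coefficient of $e^{-\lambda t}$ is $\sum_{\lambda_j=\lambda}\xi_j\phi_j$. Thus $u\mapsto\xi$ is the normalization map. It is a bijection from the germs at $t=\infty$ of decaying solutions onto $\Xi$.
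\item Suppose $J=\N$. Then $t_0=0$ is admissible for $u(0)\in\OO$, by Theorem \ref{linthm}. By Lemma \ref{smooth}, $t_0=1$ is admissible for small data in $X_0$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{convthm}]
Let $\xi\in\Xi$. By \eqref{lstar}, the function $v(t)=\sum_{j\in J}\xi_je^{-\lambda_jt}\phi_j$ belongs to $Y_{\rho_0}$ for large $t$ and tends to zero there. So it eventually lies in $\OO'$, and the series in \eqref{series} equals $H(v(t))$. This proves (ii). Since $H$ is one-to-one, it also proves the uniqueness in (i).

Now let $u$ be a decaying solution. By Lemma \ref{smooth}, $u(t_0)\in\OO$ for large $t_0$, and $v=H^{-1}(u(t_0))$ tends to zero in $\X$ as $t_0\to\infty$. Put $P'={\rm Id}-P$. It suffices to prove that $P'v=0$ for large $t_0$. Indeed, Theorem \ref{linthm} then gives \eqref{series} with $\xi_j=e^{\lambda_jt_0}\phi_j^*v$.

Consider the decaying solution $\tilde u(t)=H(e^{-(t-t_0)A}Pv)$, and let $z=u-\tilde u$. Use the equivalent norm $|z|_*^2=\sum_j|\phi_j^*z|^2$ on $L^2$. If $t_0$ is large, then $u$ and, by \eqref{Hbound}, $\tilde u$ are small in $X_0$ on $[t_0,\infty)$. By \eqref{Gmaj} and \eqref{toep}, we then have $|G(u)-G(\tilde u)|_*\le\lambda_*|z|_*$. Hence
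\[
\frac12\frac d{dt}\big(|P'z|_*^2-|Pz|_*^2\big)\ge\sum_j|\Re\lambda_j|\,|\phi_j^*z|^2-\lambda_*|z|_*^2\ge0.
\]
Since $z(t)\to0$, it follows that $|P'z(t_0)|_*\le|Pz(t_0)|_*$.

On the other hand, $\Phi(v)=\Phi(Pv)$, so \eqref{Hdef} gives $z(t_0)=\Phi(v)P'v$. The range of $P'$ is finite dimensional, and $\Phi(0)={\rm Id}$. Thus $|z(t_0)-P'v|_*\le\frac14|P'v|_*$ for large $t_0$. We conclude that $\frac34|P'v|_*\le\frac14|P'v|_*$, that is, $P'v=0$.
\end{proof}

\subsection{Exponentially decaying forces}

We now treat forces of Type 1, in the terminology of \cite{CH}, that are convergent series of exponentials.

\begin{corollary}\label{forced}
Let $A$ satisfy Assumption \ref{asA}, and let $N\in\N$. The following holds for almost every $(\alpha,\omega)\in\R\times(0,\infty)^N$. Suppose $G$ satisfies Assumption \ref{asG} and, for some $C>0$ and all large $t$,
\[
f(t)=\sum_{b\in\Z_+^N\setminus\{0\}}f_b\,e^{-(b\cdot\omega)t},\qquad \|f_b\|_{\rho_0}\le C^{|b|}.
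\]
Then every decaying solution of
\[
u_t=-(A+\alpha)u+G(u)+f(t)
\]
is, for large $t$, the sum of a series $\sum_kq_ke^{-\mu_kt}$ that converges absolutely in every $X_\rho$, $\rho<\rho_0$. The $q_k$ do not depend on $t$. The $\mu_k$ belong to the additive semigroup generated by $\omega_1,\ldots,\omega_N$ and the eigenvalues of $A+\alpha$ with positive real part.
\end{corollary}

\begin{proof}
Add $N$ scalar unknowns, and consider
\[
u_t=-(A+\alpha)u+G(u)+\sum_bf_bz^{2b},\qquad \partial_tz_\nu=\Delta z_\nu-\tfrac12\omega_\nu z_\nu\quad(1\le\nu\le N).
\]
This system satisfies Assumptions \ref{asA} and \ref{asG}, with Fourier modes as the added eigenfunctions. The set of $(\alpha,\omega)$ for which its linear part is Diophantine is a Borel set. By Lemma \ref{ae}, it has full measure on each line parallel to $(1,2,\ldots,2)$. By Fubini's theorem, it has full measure.

Apply Theorem \ref{convthm} to $(u,z)$ with $z_\nu=e^{-\omega_\nu t/2}$. The coefficients $U_a$ with $|a|\ge2$ have no $z$-components. Hence the coordinates $\xi_j$ of all non-constant $z$-modes vanish. By induction in \eqref{rec}, the coordinate of each constant $z$-mode enters the series for $u$ only with even powers. This gives the stated exponents.
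\end{proof}

\subsection{Examples}

The first example concerns the choice of the space in Theorem \ref{linthm}.

\begin{example}\label{egloss}
Consider $u_t=\Delta u-\alpha u+u^2$ with $\alpha>0$. Suppose $\{k\cdot l:k\in\Lambda\}$ is dense in $\R$ for some $l\in\Lambda$. This holds for almost every lattice when $d\ge2$. By \eqref{rec}, the coefficient generated by the two modes $k\ne l$ is
\[
\frac{2e^{\ii(k+l)\cdot x}}{2k\cdot l-\alpha}.
\]
For every $\alpha$, the denominators accumulate at zero as $k$ varies. So the quadratic part of $H$ is unbounded on each $X_\rho$ and on each Sobolev space. None of these Banach spaces can replace $\X$ in Theorem \ref{linthm}.
\end{example}

Poincar\'e's theorem for ODEs needs neither an arithmetic condition nor diagonalizability. For \eqref{sys}, neither can be omitted.

\begin{example}
Let $\T=\R/2\pi\Z$, $h(x)=\sum_ke^{-|k|}e^{\ii kx}$ and $\alpha>0$. Consider
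\beq\label{egsys}
\partial_tu_1=\Delta u_1-\alpha u_1,\qquad \partial_tu_2=\Delta u_2-\alpha u_2+h(x)\sum_{m\ge2}u_1^m.
\eeq

(a) Let $\alpha$ be irrational, so that there is no resonance, and take $u_1=e^{-\alpha t}$. The coefficient of $e^{\ii kx-m\alpha t}$ in the expansion of $u_2$ is $e^{-|k|}/(k^2-(m-1)\alpha)$. For each $m_0$, the numbers $k^2/(m-1)$ with $m\ge m_0$ are dense in $(0,\infty)$. By Baire's theorem, for a residual set of $\alpha$, there are infinitely many $(k,m)$ with $|k^2-(m-1)\alpha|<1/m!$. For these $\alpha$, the expansion diverges at every $t$.

(b) Let $\alpha>0$ be arbitrary. Add the equation $\partial_tu_0=\Delta u_0-\alpha u_0$, and add $u_0$ to the right-hand side of the first equation in \eqref{egsys}. This creates a Jordan block. Take $u_0=e^{-\alpha t}$ and $u_1=te^{-\alpha t}$. For large $k$, choose $m$ such that $\nu=k^2-(m-1)\alpha\in[\alpha,2\alpha)$. The coefficient of $e^{\ii kx-m\alpha t}$ in the expansion of $u_2$ is the polynomial solution of $q'+\nu q=e^{-|k|}t^m$, namely
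\[
q(t)=e^{-|k|}\frac{(-1)^mm!}{\nu^{m+1}}\sum_{j=0}^m\frac{(-\nu t)^j}{j!}.
\]
For fixed $t$, the last sum is $e^{-\nu t}+o(1)$ as $k\to\infty$. So the expansion diverges at every $t$. The same computation shows that the $f_b$ in Corollary \ref{forced} cannot be replaced by polynomials in $t$ of degree $|b|$.
\end{example}

\appendix

\section{Appendix}\label{append}

We indicate what the results give for fluid models. Let $d=n=3$, let $\mathbb P$ be the Leray projection, and put $\bar u=({\rm Id}-\ell^2\Delta)^{-1}u$ for a length $\ell>0$. With a linear friction $\alpha>0$, the modified Leray model \cite{ILT} and the simplified Bardina model \cite{CLT} read
\[
u_t-\Delta u+\alpha u+\mathbb P(u\cdot\nabla\bar u)=0
\quad\text{and}\quad
u_t-\Delta u+\alpha u+\mathbb P(\bar u\cdot\nabla\bar u)=0.
\]
Regard them as systems for all vector fields, with the divergence-free fields as an invariant subspace. The symbols of $\mathbb P$ and $\nabla({\rm Id}-\ell^2\Delta)^{-1}$ are bounded, so Assumption \ref{asG} holds. On every flat torus, Theorems \ref{linthm} and \ref{convthm} therefore apply for almost every $\alpha>0$ and all $\ell>0$.

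For $\ell=0$, both models become the Navier--Stokes equations with friction, and the conclusion of Theorem \ref{linthm} fails. Indeed, let $\T=\R^3/2\pi\Z^3$ and let $\alpha$ be irrational. For $\xi,\xi'\in\CC$ and $k\in\Z$, an exact solution is
\[
u=\Big(\xi e^{-\alpha t},\ \xi'\exp\big(\ii kx_1-(k^2+\alpha)t+\ii k\xi e^{-\alpha t}/\alpha\big),\ 0\Big).
\]
There are no resonances, so these solutions determine the corresponding Taylor coefficients of any holomorphic conjugacy tangent to the identity. Its derivative at the constant field $(\xi,0,0)$ would multiply $(0,e^{\ii kx_1},0)$ by $e^{\ii k\xi/\alpha}$. For non-real $\xi$, no continuous operator on $\X$ does this. The example concerns the conjugacy only, and says nothing about the convergence of \eqref{FS} for \eqref{NSE}.

\end{document}
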